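# Online Windowed Matching: The Optimal Fractional Ratio is 1/(4 ln 2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online matching model of two-person ridesharing. Users arrive one at a time, each stays for $d$ timesteps, and pairs have arbitrary non-negative values. For groups of size $k\ge 3$, the optimal competitive ratio is known to be $1/d$. For pairs, Ashlagi et al. placed it between $1/4$ and $1/2$, and recent work on matching with free disposal raises the first number to $0.3$.

We determine the optimal ratio of the fractional problem over all $d$: it is exactly $\frac{1}{4\ln 2}\approx 0.3607$. The upper bound applies to all randomized integral algorithms, even on bipartite graphs. We also give a randomized polynomial-time integral algorithm that is $0.32$-competitive on general graphs.

## 1 Introduction

A ridesharing platform can hold a request for only a short time. When that time runs out, it must decide whether to pair the passenger with someone who is still waiting. A pairing earns value now, but it uses up a partner who might have been worth much more to a later arrival.

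Pavone, Saberi, Schiffer and Tsao [16] study this trade-off for vehicles of capacity $k$ and users who wait $d$ timesteps. For utility maximization, they show that the optimal competitive ratio is $1/d$ for every $k\ge3$. This leaves $k=2$ as the only capacity with a constant ratio, and the only one whose ratio is unknown. It is the *edge-weighted online windowed matching* problem of Ashlagi et al. [1], who gave a $1/4$-competitive algorithm and an upper bound of $1/2$.

### 1.1 Contributions

We solve the fractional version of this problem and improve both bounds for the integral version.

| | Previous algorithm | Our algorithm | Our upper bound | Previous upper bound |
|---|---|---|---|---|
| Fractional | $\frac12(1-\frac1e)\approx0.316$ | $\frac1{4\ln2}\approx 0.3607$ | $\frac1{4\ln2}$ | $1/2$ |
| Integral | $0.3$ | $0.32$ | $\frac1{4\ln2}$ | $1/2$ |

Section 3 explains where the previous guarantees come from. Our fractional algorithm is deterministic, and a randomized polynomial-time implementation comes within any $\varepsilon>0$ of its ratio. We do not determine the optimal integral ratio exactly.

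### 1.2 Organization

Section 2 sets up the model and Section 3 reviews earlier work. Section 4 proves the matching bounds for the fractional problem. Section 5 gives the integral algorithm, and Section 6 concludes. The appendices contain the hard distribution and the running time analysis.

## 2 Model

**Definition 1 (`Online-(2,d)-Max-Matching`).** A graph has vertices $1,\dots,n$ and weights $w_{ij}\ge0$ on edges with $0<j-i<d$. Vertex $j$ arrives at timestep $j$ and reveals its edges to earlier vertices. Vertex $i$ is *critical* after the arrival at timestep $i+d-1$, and then it departs. An edge may be added to the matching, irrevocably, while both endpoints are present.

An algorithm is $\rho$-competitive if, on every instance fixed in advance, its expected weight is at least $\rho$ times the maximum matching weight $\mathrm{OPT}$. Following [1], we call the earlier endpoint of an edge its *seller* and the later endpoint its *buyer*. A vertex may play both roles.

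**Definition 2 (Fractional version).** When $i$ is critical, the algorithm fixes $x_{ij}\ge0$ for its neighbors $j>i$. The total *load* on each vertex must be at most $1$. The value is $\sum w_{ij}x_{ij}$.

**Observation 1.** *Every randomized algorithm, integral or fractional, yields a deterministic fractional algorithm with the same expected value.*

Indeed, let $x_{ij}$ be the expected amount by which the edge $ij$ is matched. This depends only on the input revealed by the time $i$ is critical.

## 3 Related Work

The algorithm of [1] splits each vertex into a seller and a buyer. It runs the greedy algorithm for bipartite matching with free disposal [7], and keeps each resulting edge with probability $1/2$. The same reduction turns any $\Gamma$-competitive free disposal algorithm into a $\Gamma/2$-competitive algorithm for our problem.

Fractionally, $\Gamma=1-1/e$ is attainable [7]. Integrally, a sequence of improvements [5, 9, 2, 11] has reached $\Gamma=0.6$ [6]. Since $\Gamma\le1-1/e$ [13], this reduction cannot certify a ratio above $0.3161$. Both of our algorithms exceed that value. Related fractional problems in which all vertices arrive online are studied in [12, 18].

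We borrow several ideas.

- The split into roles comes from [1], and accounting by weight level comes from [4, 5].
- Ratios of the form $\int_0^\infty e^{-z}f(z)\,dz$ arise in the analysis of online correlated selection [9]. Theorem 3 improves this formula by using the ability to wait.
- Deriving an algorithm from a concave potential by the minimax theorem is in the spirit of the Burkholder method in online learning [8].
- Discarding unmatched vertices to control correlations appears in online rounding [15, 3].

The bipartite rounding schemes of [15, 10] retain up to $0.68$ of each edge, which is too little for our purposes.

## 4 Fractional Matching

We first prove the upper bound and then give an algorithm that attains it.

### 4.1 Upper Bounds

**Theorem 1 (Upper bound on the competitive ratio).** *For every $\rho>\frac1{4\ln2}$ and all sufficiently large $d$, no algorithm is $\rho$-competitive. This holds for randomized and fractional algorithms, even on bipartite graphs.*

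The proof chains together instances in which each vertex has only one role.

**Definition 3 (Market).** A *market* is a weighted bipartite graph of sellers and buyers with a *schedule*. The schedule orders the buyers' arrivals and the sellers' deadlines, and ends with a deadline. An arriving buyer reveals its edges, all of which lead to sellers whose deadlines are still to come. At the deadline of seller $i$, the algorithm fixes the values $x_{ij}$. A *random market* has a fixed schedule and random edges, with finitely many outcomes.

**Lemma 1 (Hard markets).** *For every $\varepsilon\in(0,1)$ there is an $N$ such that, for arbitrarily large $Q$, the following exists. There is a random market with weights at most $N$, with random numbers $q_i\ge0$ for its sellers and $P_j\in[0,N]$ for its buyers, such that:*

1. *In every outcome, $\sum_i q_i\le Q$, $\sum_jP_j\le Q$, and $\mathrm{OPT}\ge(4\ln2-\varepsilon)Q$.*
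2. *Every online fractional algorithm satisfies $\mathbb E\sum w_{ij}x_{ij}\le\mathbb E\sum(q_i+P_j)x_{ij}$.*

Lemma 1 is proved in Appendix A. There, each buyer carries a price that moves as a martingale. An online algorithm cannot profit from the fluctuations of this price, but the offline optimum can.

*Proof of Theorem 1.* By Observation 1, it suffices to consider a deterministic $\rho$-competitive fractional algorithm. Fix $\varepsilon$ and a number of stages $K$.

Choose markets $\mathcal M_K,\dots,\mathcal M_1$ from Lemma 1, in that order. Let $n_\ell$ be the number of sellers of $\mathcal M_\ell$, put $n_{K+1}=1$, and require $Nn_{\ell+1}\le\varepsilon Q_\ell$. Then $\mathcal M_\ell$ has at least $Q_\ell/N\ge n_{\ell+1}$ buyers.

Stage $\ell$ plays $\mathcal M_\ell$ with its weights multiplied by $\gamma_\ell$. We take $\gamma_\ell$ so large that all edges of earlier stages together weigh at most $\varepsilon\gamma_\ell Q_\ell$. The sellers of stage $\ell+1$ will be chosen among the buyers of stage $\ell$, so the graph is bipartite.

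*Timing.* Let $g_{K+1}=1$, and let $g_\ell$ be $g_{\ell+1}$ times the number of buyers of $\mathcal M_\ell$. The sellers of stage 1 are the vertices $g_1,2g_1,\dots,n_1g_1$.

Suppose the sellers of stage $\ell$ arrive at least $g_\ell$ apart. Identify them with the sellers of $\mathcal M_\ell$ in order of deadline. Place the buyers scheduled just before the deadline of vertex $i$ at spacing $g_{\ell+1}$, with the last one at timestep $i+d-1$. This respects the schedule and keeps all buyers of the stage at least $g_{\ell+1}$ apart.

Every event of stage $\ell$ occurs within $n_1g_1+\sum_{\ell'}g_{\ell'}$ timesteps of $\ell(d-1)$. Hence the stages do not overlap when $d$ is large. We set $n=(K+1)d$ and leave all unused vertices isolated.

*Choosing the sellers.* Suppose every seller of stage $\ell$ already has load at least $\beta_{\ell-1}$, where $\beta_0=0$. For each outcome of $\mathcal M_\ell$, let $\beta_\ell$ be the $n_{\ell+1}$-th largest load of a buyer at the end of the stage. Then

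$$\sum(q_i+P_j)x_{ij}\le(1-\beta_{\ell-1})Q_\ell+\beta_\ell Q_\ell+Nn_{\ell+1}.$$

By part 2 of Lemma 1, there is an outcome in which the algorithm earns at most $(1-\beta_{\ell-1}+\beta_\ell+\varepsilon)\gamma_\ell Q_\ell$ in this stage. Fix that outcome, and let its $n_{\ell+1}$ most loaded buyers be the next sellers.

The instance might contain no further edges after stage $\ell$. Therefore

$$\rho(4\ln2-\varepsilon)\le1-\beta_{\ell-1}+\beta_\ell+2\varepsilon .$$

Averaging over $\ell$ gives $\rho(4\ln2-\varepsilon)\le1+1/K+2\varepsilon$. If $\rho>\frac1{4\ln2}$, this fails for small $\varepsilon$ and large $K$. ∎

### 4.2 Algorithms

**Theorem 2.** *For every $d$, there is a deterministic $\frac1{4\ln2}$-competitive fractional algorithm on general graphs.*

We prove a more general statement, which Section 5 will reuse. Let $f:\mathbb R_+\to\mathbb R_+$ be bounded, nondecreasing, concave and 1-Lipschitz, with $f(0)=0$. For a vector $y\ge0$ indexed by the later neighbors of $i$, define

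$$Y(\theta)=\sum_{j:\,w_{ij}>\theta}y_j,\qquad R_i(y)=\int_0^\infty f(Y(\theta))\,d\theta .$$

**Definition 4 ($(f,\beta)$-allocation).** When $i$ is critical, the algorithm chooses $x_i=(x_{ij})_{j>i}\ge0$ and earns $R_i(x_i)$. The only constraint is the budget $\sum_{i<j}x_{ij}\le\beta$ for each $j$.

**Theorem 3 (Performance of `Price-Hedging`).** *Let $Z$ be exponential with mean 1. Suppose $0<\kappa<\mu$ satisfy*

$$f(D+\kappa)\ge\mathbb E f(D+\mu Z)\quad\text{for all }D\ge0. \tag{1}$$

*Let $c=\mathbb Ef(\mu Z)$ and $\beta=\frac{\ln(\mu/\kappa)}{1/\kappa-1/\mu}$. Then Algorithm 1 below earns at least $c\cdot\mathrm{OPT}$ in $(f,\beta)$-allocation.*

*Proof of Theorem 2 from Theorem 3.* Take $f(D)=\min(D,\frac12)$, $\mu=\frac1{2\ln2}$ and $\kappa=\mu/2$. Then $\beta=\frac12$ and

$$c=\mu\big(1-e^{-1/(2\mu)}\big)=\kappa=\tfrac1{4\ln2}.$$

Condition (1) holds because $\mathbb Ef(D+\mu Z)\le\min(D+c,\frac12)$.

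Each critical vertex keeps the part of its allocation on its heaviest edges, up to a total of $\frac12$. The value of that part is $R_i(x_i)$. Every vertex then has load at most $\frac12$ as a seller and at most $\frac12$ as a buyer. ∎

**The potential.** Put $F(D)=\mathbb Ef(D+\mu Z)$. This function is nondecreasing, concave and continuously differentiable, and $\mu F'=F-f$. Define

$$s=c-\mu F'=c-F+f,\qquad S_i(y)=\int_0^\infty s(Y(\theta))\,d\theta .$$

Then $s(0)=0$, $s$ is nondecreasing, and $s\le c$. By (1), we also have $c\le f(\kappa)\le\kappa$.

For $p\ge0$, $t>0$ and $0\le a\le b$, define

$$\varphi(p,t)=\min\Big\{1,\frac{\kappa(\mu p-t)^+}{(\mu-\kappa)t}\Big\},\qquad U(p;a,b)=a+\int_a^b\varphi(p,t)\,dt .$$

For intuition, when $t/\mu\le p\le t/\kappa$, the value $\varphi(p,t)$ is the probability that a Brownian motion started at $p$ reaches $t/\kappa$ before $t/\mu$. The function $U$ is continuous and nondecreasing in each argument. We have $\varphi=1$ for $t\le\kappa p$ and $\varphi=0$ for $t\ge\mu p$. Direct integration gives

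$$\int_0^\infty\varphi(p,t)\,dt=\beta p. \tag{2}$$

At any moment, each arrived vertex is either *waiting* or *departed*.

**Definition 5 (Certificate).** A *certificate* gives each arrived vertex $v$ numbers $r_v\ge0$ and $0\le a_v\le b_v$. It also gives each waiting vertex $i$ a vector $y_i\ge0$ on its revealed later neighbors, with $S_i(y_i)\le r_i$. Every revealed edge $ij$ with $i<j$ must satisfy

$$r_i+b_j\ge cw_{ij}\ \text{ if $i$ is waiting},\qquad r_i+a_j\ge cw_{ij}\ \text{ if $i$ has departed}.$$

Given prices $p\ge0$ for the arrived vertices, the *cost* of the certificate is

$$\sum_v\big(r_v+U(p_v;a_v,b_v)\big)-\sum_{i\text{ waiting}}\big(R_i(y_i)-\langle p,y_i\rangle\big).$$

Let $\Phi(p)$ be the infimum of this cost over all certificates.

Thus a certificate is a vertex cover of the weights $cw$, in which each waiting seller is credited with the profit of a tentative allocation.

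Let $G$ be the reward earned so far, $B_j$ the unspent budget of $j$, and $W$ the largest revealed weight. The algorithm maintains the invariant

$$G+\langle B,p\rangle\ge\Phi(p)\quad\text{for all }p\ge0. \tag{3}$$

> **Algorithm 1: `Price-Hedging`**
>
> 1. When $j$ arrives, set $B_j\leftarrow\beta$.
> 2. When $i$ is critical, let $\Phi$ be the potential with $i$ counted as departed.
> 3. Among vectors $0\le x\le B$ supported on the later neighbors of $i$, choose one maximizing
> $$R_i(x)+\min_{0\le p\le W\mathbf 1}\big(\langle B-x,p\rangle-\Phi(p)\big).$$
> 4. Allocate $x$ and set $B\leftarrow B-x$.

The main point of the analysis is that $\Phi$ is concave, although the cost of an individual certificate need not be. Below, $\wedge$ denotes the coordinatewise minimum.

**Lemma 2 (Shape of the potential).** *$\Phi$ is nondecreasing, upper semicontinuous and concave. Moreover, $\Phi(p)=\Phi(p\wedge W\mathbf 1)$.*

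*Proof.* The first two properties hold because $\Phi$ is an infimum of continuous nondecreasing functions. Truncating all $r_v,a_v,b_v$ at $cW$ preserves feasibility and does not raise the cost, so we assume these bounds.

If $p_j\ge W$, setting every $y_{ij}$ to zero also preserves feasibility and does not raise the cost, since $f$ is 1-Lipschitz. In addition $U(p_j;a_j,b_j)=b_j$, since $b_j\le cW\le\kappa p_j$. This proves the last claim.

For concavity, fix $\eta>0$. Define $\Phi_\eta$ like $\Phi$, but with $U(p_v+\eta;a_v,b_v)$ in place of $U(p_v;a_v,b_v)$. Consider strictly positive $p$. Since $R_i$ is bounded, we may restrict the $y_i$ to a compact set, uniformly in a neighborhood of $p$. So the infimum is attained, and $\Phi_\eta$ is continuous at $p$.

Take an optimal certificate at $p$ and an edge $ij$ whose seller $i$ is waiting. Increase $y_{ij}$ slightly, and increase $r_i$ by as much as $S_i(y_i)$ increases. The certificate stays feasible. Since $s-f=c-F$, the cost changes at rate $p_j-\int_0^{w_{ij}}F'(Y_i(\theta))\,d\theta$. By optimality this rate is non-negative, so

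$$\mu p_j\ge\int_0^{w_{ij}}\big(c-s(Y_i(\theta))\big)\,d\theta\ge cw_{ij}-r_i .$$

We may therefore lower each $b_j$ to $\max\{a_j,\min(b_j,\mu p_j)\}$ and still have an optimal certificate. Now either $a_j=b_j$ or $b_j\le\mu p_j$. For $p'$ near $p$, the positive part in $\varphi(p'_j+\eta,t)$ is thus inactive for all $t\in(a_j,b_j)$. Hence the cost of this fixed certificate is concave near $p$. It is at least $\Phi_\eta$, with equality at $p$.

A continuous function that is touched from above at every point by a locally concave function is concave. To see this, restrict it to a segment and subtract its chord. If the result has a negative minimum, consider the leftmost minimizer. The touching concave function has an interior local minimum there, so it is locally constant. The function itself is then locally constant, which contradicts the choice of the minimizer.

Thus $\Phi_\eta$ is concave on positive vectors. Finally, for all $p\ge0$,

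$$\Phi(p)\le\Phi_\eta(p+\eta\mathbf 1)\le\Phi(p+2\eta\mathbf 1).$$

The right side tends to $\Phi(p)$ as $\eta\to0$, by monotonicity and upper semicontinuity. So $\Phi$ is a pointwise limit of concave functions. ∎

**Lemma 3 (Changes in the potential).** *For every $p\ge0$, the arrival of $j$ increases $\Phi(p)$ by at most $\beta p_j$. The departure of $i$ increases it by at most $\sup_{x\ge0}\big(R_i(x)-\langle p,x\rangle\big)$.*

*Proof.* For an arrival, extend any certificate by $r_j=a_j=0$, $b_j=cW$, and $y_{ij}=0$ for all waiting neighbors $i$. By (2), this adds at most $\beta p_j$ to the cost.

For a departure, take any certificate and delete $y=y_i$. Replace $r_i$, and $a_j$ for each later neighbor $j$, by

$$r_i'=\max\Big\{r_i,\ \max_j\,(cw_{ij}-\kappa p_j)\Big\},\qquad a_j'=\max\{a_j,\min(b_j,\kappa p_j)\}.$$

The result is feasible, because $r_i'+a_j'\ge\min(r_i+b_j,\ r_i'+\kappa p_j)\ge cw_{ij}$. The terms $U$ are unchanged, because $\varphi(p_j,t)=1$ for $t\le\kappa p_j$. So the cost increases by

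$$r_i'-r_i+R_i(y)-\langle p,y\rangle .$$

If $r_i'=r_i$, the choice $x=y$ proves the bound. Otherwise $r_i'=cw_{ij}-\kappa p_j$ for some $j$, and we take $x=y+\kappa e_j$. By (1), $f(D+\kappa)-f(D)\ge c-s(D)$. Hence $R_i(x)-R_i(y)\ge cw_{ij}-r_i$, and the increase is at most $R_i(x)-\langle p,x\rangle$. ∎

*Proof of Theorem 3.* Invariant (3) holds initially, and arrivals preserve it by Lemma 3. Suppose $i$ departs. With $\Phi$ denoting the new potential, define

$$\Psi(x,p)=G+R_i(x)+\langle B-x,p\rangle-\Phi(p).$$

By (3) and Lemma 3, $\sup_{x\ge0}\Psi(x,p)\ge0$ for every $p$. The function $\Psi$ is concave and continuous in $x$. By Lemma 2, it is convex and lower semicontinuous in $p$. Sion's minimax theorem, with $p$ in the compact box $0\le p\le W\mathbf 1$, gives

$$\sup_{x\ge0}\ \min_p\Psi(x,p)\ge0 .$$

Replacing $x$ by $x\wedge B$ does not decrease the inner minimum. Indeed, let $p'$ be obtained from $p$ by raising to $W$ each coordinate with $x_j>B_j$. Then $\Psi(x\wedge B,p)\ge\Psi(x,p')$, because $\Phi$ is nondecreasing and $R_i$ is $W$-Lipschitz in each coordinate.

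So the vector chosen by Algorithm 1 restores (3) on the box. The last claim of Lemma 2 extends (3) to all $p\ge0$.

Once all vertices have departed, every certificate costs $\sum_v(r_v+a_v)$ at $p=0$. It also satisfies $r_i+a_j\ge cw_{ij}$ on every edge. Therefore $G\ge\Phi(0)\ge c\cdot\mathrm{OPT}$. ∎

The last step also applies to the fractional offline optimum. Appendix B gives the polynomial-time implementation.

Ashlagi et al. [1] also consider *constrained bipartite* graphs, where no vertex is both a seller and a buyer. Their bounds for this class are $1/2$ and $4/5$.

**Corollary 1.** *Over all $d$, the optimal fractional ratio on constrained bipartite graphs is $\frac1{2\ln2}\approx0.7213$.*

*Proof.* Apply Theorem 3 with $f(D)=\min(D,1)$ and $\mu=2\kappa=1/\ln2$, so that $\beta=1$. For the upper bound, play only the first stage from Theorem 1. By Lemma 1, the algorithm earns at most $2Q$ in some outcome. ∎

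## 5 Integral Matching

**Theorem 4.** *For every $d$, there is a randomized polynomial-time $0.32$-competitive algorithm for `Online-(2,d)-Max-Matching`.*

We round an allocation with budget $\frac12$ online. Each waiting vertex is *open* or *closed*. Vertices arrive open, and only open vertices may be matched. We sometimes close an unmatched vertex in order to keep these states exactly independent.

> **Algorithm 2: `Decoupled-Rounding`**, run when $i$ is critical
>
> 1. If $i$ is open, declare it *active* with probability $\frac{1/2}{1-\sum_{i'<i}x_{i'i}}$. In all cases set $z\leftarrow\frac12$.
> 2. Process the neighbors $j$ with $x_{ij}>0$ in nonincreasing order of weight. Put $\delta=x_{ij}$ and $u=\sum_{i'<i}x_{i'j}$.
>    - If $j$ is open and $i$ is active, then with probability $\min\{1,\frac{\delta}{z(1-u)}\}$ match them, close $j$ and deactivate $i$.
>    - If instead $j$ is open and $i$ is inactive, close $j$ with probability $\frac{(\delta-z(1-u))^+}{(1-z)(1-u)}$.
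>    - If $j$ is now open, set $z\leftarrow\frac{(z(1-u)-\delta)^+}{1-u-\delta}$. Otherwise set $z\leftarrow\frac{zu}{u+\delta}$.

These are valid probabilities because $u+\delta\le\frac12$. To state the guarantee, let $D_0=\ln\frac43$, $D_1=D_0+\frac12\ln\frac53$ and $v=e^{2(D-D_0)}$. Define

$$f(D)=\begin{cases}1-e^{-D}&D\le D_0,\\[2pt] \frac12-\frac14e^{-\frac32(v-1)}&D_0\le D\le D_1,\\[2pt] \frac12-\frac1{4e}e^{-5(D-D_1)}&D\ge D_1.\end{cases} \tag{4}$$

**Lemma 4 (Performance of `Decoupled-Rounding`).** *Fix an allocation with budget $\frac12$. When $i$ is critical, Algorithm 2 collects expected weight at least $R_i(x_i)$, where $f$ is given by (4).*

*Proof.* We first show by induction that the states of the waiting vertices are independent, and that each is closed with probability equal to its spent budget.

After step 1, vertex $i$ is active with probability $\frac12$, independently of the other vertices' states. During step 2, we claim that $z$ is the probability that $i$ is active, given the new states of the neighbors processed so far.

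Condition on those states. The next neighbor $j$ is open with probability $1-u$, independently of the activity of $i$. It is therefore newly closed with probability

$$\min\{z(1-u),\delta\}+(\delta-z(1-u))^+=\delta .$$

This does not depend on the conditioning, so the new state of $j$ is independent of the earlier new states. The update of $z$ is Bayes' rule. Unprocessed vertices remain independent of everything used so far. This completes the induction.

Next we bound $z$. Let $\bar z$ solve $\bar z'=-\min(1-\bar z,2\bar z)$ with $\bar z(0)=\frac12$. Explicitly, $\bar z(D)=1-\frac12e^D$ for $D\le D_0$, and $\bar z(D)=\frac1{3v}$ afterwards.

If $j$ ends open, the new value of $z$ is either zero or satisfies $1-z_{\rm new}\ge(1-z)/(1-\delta)\ge(1-z)e^\delta$. If $j$ ends closed, then $z_{\rm new}\le z(1-2\delta)\le ze^{-2\delta}$. Hence $z\le\bar z(D)$ after neighbors of total allocation $D$ have been processed.

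The next neighbor is thus matched with conditional probability

$$\min\{z(1-u),\delta\}\ge z\min\{1-u,\ \delta/\bar z(D)\}.$$

So the unconditional probability that $i$ is active is multiplied by at most $\max\{u,\ 1-\delta/\bar z(D)\}$. We have $u\le\frac12-\delta\le e^{-5\delta}$. Since $\bar z'\ge-1$, we also have

$$1-\frac{\delta}{\bar z(D)}\le\exp\Big(-\int_D^{D+\delta}\frac{dt}{\bar z(t)}\Big).$$

Multiplying these bounds, $i$ is matched within a prefix of total allocation $D$ with probability at least

$$\frac12-\frac12\exp\Big(-\int_0^D\min\{5,1/\bar z(t)\}\,dt\Big)=f(D).$$

Apply this to the prefix of neighbors with weight above $\theta$, and integrate over $\theta$. ∎

*Proof of Theorem 4.* We apply Theorem 3 to the function (4). Its derivative is continuous, and $f'(0)=1$. On the three pieces, $(\ln f')'$ equals $-1$, $2-3v$ and $-5$, where $1\le v\le\frac53$. So $f$ is strictly concave and 1-Lipschitz, and $f'$ is log-concave.

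Let $c=0.3201$ and define $\kappa$ by $f(\kappa)=c$. Then $\kappa=0.3868\ldots<1/2.58$.

Put $\sigma=1.52$. We have $\mathbb Ef(Z/\sigma)=\int_0^\infty f'(D)e^{-\sigma D}dD$. Under the normalized measure $f'(D)\,dD$ on the middle piece, $v$ has mean $\bar v=1+\frac{2(e-2)}{3(e-1)}$. Applying Jensen's inequality on that piece gives

$$\mathbb Ef(Z/\sigma)\ge\frac{1-(3/4)^{1+\sigma}}{1+\sigma}+\Big(\frac34\Big)^{\sigma}\frac{1-e^{-1}}4\,\bar v^{-\sigma/2}+\Big(\frac34\Big)^{\sigma}\Big(\frac35\Big)^{\sigma/2}\frac{5}{4e(5+\sigma)} .$$

The three terms exceed $0.20462$, $0.08466$ and $0.03089$, so their sum exceeds $c$. Hence $\mathbb Ef(\mu Z)=c$ for some $\mu<1/\sigma$. Strict concavity gives $\mu>\kappa$. The resulting budget is

$$\beta=\int_0^1\frac{dt}{(1-t)/\kappa+t/\mu}\le\frac{\ln(2.58/1.52)}{1.06}<\frac12 .$$

It remains to check (1). Write

$$f(D+\kappa)-\mathbb Ef(D+\mu Z)=\int_0^\infty f'(D+t)\big(\mathbf 1[t<\kappa]-e^{-t/\mu}\big)\,dt .$$

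The second factor is non-negative before $\kappa$ and negative afterwards. By log-concavity, $f'(D+t)/f'(t)$ is nonincreasing in $t$. So the integral is at least $f'(D+\kappa)/f'(\kappa)$ times its value at $D=0$, and that value is zero.

By Theorem 3 and Lemma 4, Algorithms 1 and 2 together are $0.3201$-competitive. Appendix B, with $\varepsilon=10^{-4}$ and randomness independent of the rounding, gives polynomial running time. ∎

## 6 Conclusions

For pairs, the optimal fractional competitive ratio is $\frac1{4\ln2}$, and the optimal integral ratio lies between $0.32$ and $\frac1{4\ln2}$. The main remaining question is whether the two ratios coincide. Theorem 3 offers a route to better integral algorithms, since it accepts any rounding guarantee $f$ that meets its hypotheses. It would also be useful to have a simple combinatorial algorithm with the optimal fractional ratio, as our implementation has a running time of high polynomial degree.

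## A Appendix: Proofs for the Upper Bound

We describe a price process, compute what hindsight can extract from it, and then realize that value in a market.

### A.1 Runs

Fix $N$ and put $L=3N^2$. A *run* has an integer price and passes through phases numbered downwards to $0$. In phase $0$, the price stays at $0$ forever.

Phase $m$, for $1\le m<N$, begins at price $m$ and consists of *trials*, each taking one round. A trial at price $h<N$ succeeds with probability $\frac{h-m+1}{h-m+2}$. A trial at price $N$ always fails.

- After a success, the price is $h+1$, and the run rests for $L^{h+1}$ rounds before its next trial.
- After a failure, the price is $m-1$, and phase $m-1$ begins.

A run started in round $s$ reads one symbol $\omega_t\in\mathbb Z_{N!}$ in each round $t>s$. The outcome of a trial is a fixed function of $(m,h,\omega_t)$ that has the stated probabilities for uniform $\omega_t$. With independent uniform symbols, runs have the following properties.

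**(R1)** The price, frozen on first reaching $N$, is a martingale.

**(R2)** Let $H_m$ be the highest price in phase $m$. It determines the duration of that phase. The heights are independent, and telescoping gives

$$\Pr[H_m\ge h]=\frac1{h-m+1},\qquad \Pr[H_l<h\text{ for all }m<l\le p]=\frac{h-p}{h-m}. \tag{5}$$

The first formula holds for $1\le m\le h\le N$, and the second for $0\le m\le p<h\le N$.

**(R3)** Start a run in round $s$ in phase $w-1$. It reaches price $w$ or phase $0$ within $N^2(1+L^{w-1})<L^w$ rounds. So in round $s+L^w$, either it is still resting after first reaching $w$, or it has entered phase $0$ without reaching $w$. By (5), the second case has probability $1/w$.

Every run enters phase $0$ within $\Lambda=L^{N+1}$ rounds.

### A.2 The Value of Hindsight

Let $H=(H_{N-1},\dots,H_1)$. For $2\le w\le N$, define the *record* $\mathcal R_w$ by listing $H_{w-1},H_{w-2},\dots$, stopping at the first entry that is at least $w$, and replacing that entry by $w$. Call $w$ *reached* if there is such an entry. For $1\le p<w$, let $\mathcal C_{w,p}$ be the event that $H_l<w$ for all $p<l<w$.

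**Lemma 5.** *There are functions $g_{wp}(H)\ge0$, for $1\le p<w\le N$, that vanish outside $\mathcal C_{w,p}$ and satisfy*

$$\mathbb E\Big[\sum_wg_{wp}\,\Big|\,H_p,\dots,H_1\Big]\le\frac1{p^2},\qquad \mathbb E\Big[\sum_pg_{wp}\,\Big|\,\mathcal R_w\Big]\le\frac{\mathbf 1[w\text{ reached}]}w, \tag{6}$$

$$\mathbb E\sum_{w,p}w\,g_{wp}\ge(4\ln2-1-o(1))\ln N\quad\text{as }N\to\infty .$$

*Proof.* We call the two conditional expectations in (6) the loads of buyer $p$ and seller $w$. Let $\mathcal S_{w,m}$ be the event that the record of $w$ stops at phase $m$ with an entry $w$. By (5),

$$\Pr[\mathcal S_{w,m}]=\frac1{(w-m)(w-m+1)}.$$

For $1\le m\le N/2$ and $m\le p<2m$, define the following events.

- $\mathcal A_{p,m}$: we have $H_l<2m$ for $m<l\le p$, and $H_m\ge2m$.
- $\mathcal B_{p,m,w}$, for $p<w<2m$: we have $H_l<w$ for $m<l\le p$, $H_m=w$, and $H_l\le w$ for $w/2<l<m$.

For fixed $p$, these events are pairwise disjoint. This is clear within one phase. Assign level $2m$ to $\mathcal A_{p,m}$ and level $w$ to $\mathcal B_{p,m,w}$. Suppose events at phases $m>m'$, with levels $y$ and $y'$, both occur. Then $y\le H_m<y'\le2m'<2m$. So the first event is of type $\mathcal B$, and $m'>y/2$. It requires $H_{m'}\le y$, which contradicts $H_{m'}\ge y'$.

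For each $m\le N/2$, we add two contributions to $g$. In the estimates for one phase, $o(1)$ refers to $m\to\infty$, uniformly in $N$.

*Sellers with $w<2m$.* For $m\le p<w$, add $\frac{w-p}{p^2}\mathbf 1[\mathcal C_{w,p}\cap\mathcal B_{p,m,w}]$ to $g_{wp}$. The event $\mathcal C_{w,p}$ has probability $1/(w-p)$ and is independent of $H_p,\dots,H_1$. So this adds load $\mathbf 1[\mathcal B_{p,m,w}]/p^2$ to buyer $p$.

Seller $w$ receives load only on $\mathcal S_{w,m}$. Given any record in that event, $\mathcal C_{w,p}$ holds, and $\mathcal B_{p,m,w}$ has probability

$$\frac1{w-m+2}\cdot\frac{w-m+2}{\lceil w/2\rceil+1}=\frac1{\lceil w/2\rceil+1}.$$

Its load is therefore

$$\frac1{\lceil w/2\rceil+1}\sum_{p=m}^{w-1}\frac{w-p}{p^2}\le\frac2w\cdot\frac{m^2/2}{m^2}=\frac1w .$$

The sum over $p$ is at least the corresponding integral, which is $t-\ln(1+t)$ for $t=(w-m)/m$. Multiply the load by $w\Pr[\mathcal S_{w,m}]$ and sum over $w$. The result is a Riemann sum, and the expected weight is at least

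$$\frac{2-o(1)}m\int_0^1\frac{t-\ln(1+t)}{t^2}\,dt=\frac{4\ln2-2-o(1)}m . \tag{7}$$

*Sellers with $w\ge2m$.* Put $\alpha_w=\Pr[\mathcal S_{w,m}]/w$ for $2m\le w\le N$, and $\nu_p=\Pr[\mathcal A_{p,m}]/p^2$ for $m\le p<2m$. Let $\alpha$ and $\nu$ be their sums. Since $\Pr[\mathcal A_{p,m}]=\frac{2m-p}{m(m+1)}$, the sequence $\nu_p$ is decreasing. Moreover,

$$m^2\alpha\le\int_2^\infty\frac{dt}{t(t-1)^2}+o(1),\qquad m^2\nu=\int_1^2\frac{2-t}{t^2}\,dt+o(1).$$

Both integrals equal $1-\ln2$, so $\nu/\alpha\ge1-o(1)$.

We construct a random triple $(\mathbf w,\mathbf p,\widetilde H)$, using fresh randomness in each step.

1. Draw $\mathbf w$ with law $\alpha_w/\alpha$. Draw the heights $\widetilde H_l$ for $l\ne m$ independently from their usual laws, conditioned on $\widetilde H_l<\mathbf w$ for $m<l<\mathbf w$.

2. Let $J$ be the largest integer in $[m,2m-1]$ such that $\widetilde H_l<2m$ for all $m<l\le J$. By (5), $\Pr[J\ge u\mid\mathbf w]\ge(2m-u)/m$ for $m\le u<2m$. This is the tail of the uniform law, which dominates the decreasing law $\nu_p/\nu$. So we can draw $\mathbf p\le J$, using only $(\mathbf w,J)$, with conditional law $\nu_p/\nu$ given $\mathbf w$.

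3. The law of $\mathbf w$ has nonincreasing density relative to the law $\frac m{(w-m)(w-m+1)}$ on $w\ge2m$. Hence $\Pr[\mathbf w\ge h]\le\frac m{h-m}\le\frac{m+1}{h-m+1}$ for $2m\le h\le N$. So we can draw $\widetilde H_m\ge\mathbf w$, using only $\mathbf w$, with the law of $H_m$ conditioned on $H_m\ge2m$.

Given $\mathbf w=w$, the record of $w$ has its usual law conditioned on $\mathcal S_{w,m}$.

By steps 2 and 3, $\mathbf p$ is independent of $(\mathbf w,\widetilde H_m)$. Given $(\mathbf w,J,\mathbf p,\widetilde H_m)$, the heights with $m<l\le\mathbf p$ are independent and conditioned only on being below $2m$. Therefore, given $\mathbf p=p$, the vector $(\widetilde H_p,\dots,\widetilde H_1)$ has its usual law conditioned on $\mathcal A_{p,m}$.

For every height vector $h$, add to $g_{wp}(h)$ the amount

$$\min(\alpha,\nu)\,\frac{\Pr[(\mathbf w,\mathbf p,\widetilde H)=(w,p,h)]}{\Pr[H=h]} .$$

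This vanishes outside $\mathcal C_{w,p}$. By the two conditional laws above, it adds load at most $\mathbf 1[\mathcal S_{w,m}]/w$ to seller $w$, and at most $\mathbf 1[\mathcal A_{p,m}]/p^2$ to buyer $p$. Its expected weight is

$$\min(1,\nu/\alpha)\sum_{w=2m}^N\Pr[\mathcal S_{w,m}]\ge\frac{1-o(1)}m-\frac1{N-m+1}. \tag{8}$$

The contributions to any one buyer or seller occur on disjoint events, so (6) holds. Summing (7) and (8) over $m\le N/2$ gives the claimed weight. ∎

### A.3 Proof of Lemma 1

**The market.** Take $T_0>\Lambda$ and $T=T_0+\Lambda$, and let $C$ be a multiple of $(N!)^2$. Let $\Omega=\mathbb Z_{N!}^T$. The only randomness is a uniform $\xi\in\Omega$. A vertex with *label* $\lambda\in\Omega$ has a run that reads the symbols $\omega=\lambda+\xi$.

For each $s\in\{0,\dots,T_0-1\}$ and each label $\lambda$, create the following vertices.

- For $2\le w\le N$, create $C/w$ sellers of type $(s,w,\lambda)$. Their run starts in round $s$ in phase $w-1$, and their deadline is in round $s+L^w$. Set $q_i=0$ if the run reaches price $w$, and $q_i=w$ otherwise.
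- For $1\le p<N$, create $C/p^2$ buyers of type $(s,p,\lambda)$. They arrive in round $s$, when their run starts in phase $p$. Let $P_j(t)$ be its price in round $t$, frozen on reaching $N$. Set $P_j=P_j(T)$.

A buyer $(r,p,\lambda)$ has an edge of weight $w$ to a seller $(s,w,\lambda')$ exactly when both of the following hold:

1. The seller's run begins phase $p$ in round $r$, without having reached price $w$.
2. The labels agree on all rounds in $(r,s+L^w]$.

Each seller $i$ also has a *private* buyer. It arrives in the round of the seller's deadline, has a single edge of weight $q_i$ to that seller, and has price $0$ throughout. Within a round, arrivals precede deadlines.

The schedule is fixed. By (R3), everything revealed by round $t$ depends only on $\xi_1,\dots,\xi_t$.

**The online bound.** The runs of a seller and an adjacent non-private buyer coincide from the buyer's arrival until the seller's deadline $t$. By (R3), either $q_i=w$ or $P_j(t)=w$. Hence $w_{ij}\le q_i+P_j(t)$, and this also holds for private buyers.

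The decision $x_{ij}$ depends only on $\xi_1,\dots,\xi_t$. So (R1) gives $\mathbb E[x_{ij}P_j(t)]=\mathbb E[x_{ij}P_j]$. This proves part 2 of the lemma.

From now on, fix $\xi$. The map $\lambda\mapsto\lambda+\xi$ is a bijection, so averages over labels are expectations over uniform symbols. Put $Q=CT_0|\Omega|(1+\ln N)$. By (R3) and (R1),

$$\sum_iq_i=CT_0|\Omega|\sum_{w=2}^N\frac1w\le Q,\qquad\sum_jP_j=CT_0|\Omega|\sum_{p=1}^{N-1}\frac1p\le Q .$$

**The offline matching.** For each label $\lambda$ and each $0\le s_0<T_0-\Lambda$, consider an auxiliary run that starts in round $s_0$ in phase $N-1$ and reads $\lambda+\xi$. Let $H$ be its heights, and let $t_m$ be the round in which it begins phase $m$.

Place flow $Cg_{wp}(H)$ between the seller type $(t_{w-1},w,\lambda)$ and the buyer type $(t_p,p,\lambda)$. The runs of these types coincide with the auxiliary run once they have started. So the types are adjacent whenever $\mathcal C_{w,p}$ holds.

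Call two buyers *twins* if they share $(r,p)$ and their labels agree after round $r$. Call two sellers twins if they share $(s,w)$ and their labels agree on $(s,s+L^w]$. Apart from private buyers, twins have the same neighbors. We may therefore spread the flow between any two twin classes uniformly over their edges.

Consider a buyer class $(r,p)$. It fixes $H_p,\dots,H_1$ for every auxiliary run that begins phase $p$ in round $r$, while the earlier symbols range uniformly. Each value of $(H_{N-1},\dots,H_{p+1})$ determines the duration $t_p-s_0$. It therefore contributes for at most one start round $s_0$, and does so with its usual probability. Hence the flow per label in the class is at most

$$C\,\mathbb E\Big[\sum_wg_{wp}\,\Big|\,H_p,\dots,H_1\Big]\le C/p^2 .$$

This is the number of buyers per label, so each buyer has load at most $1$.

A seller class fixes the record $\mathcal R_w$. The same argument applies to the phases before its start. If $w$ is reached, the run is still resting at the deadline, by (R3). The later symbols thus generate the rest of $H$ with its conditional law given $\mathcal R_w$. By (6), each seller has load at most $1$, and sellers with $q_i>0$ have load $0$.

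Match the sellers with $q_i>0$ to their private buyers. We obtain a fractional matching of weight at least

$$C|\Omega|\Big((T_0-\Lambda)(4\ln2-1-o(1))\ln N+T_0(\ln N-1)\Big).$$

The graph is bipartite, so some integral matching is at least as heavy. Choosing $N$ large and then $T_0$ large makes this at least $(4\ln2-\varepsilon)Q$. Increasing $C$ makes $Q$ arbitrarily large. ∎

## B Appendix: Running Time

**Lemma 6.** *For the functions $f$ used in Theorems 2 and 4, a randomized implementation of Algorithm 1 earns at least $(c-\varepsilon)\mathrm{OPT}$ in expectation, in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* An additive error in step 3 weakens (3) by the same amount, and $W\le\mathrm{OPT}$. So at the $i$-th departure, it suffices to return a feasible vector that is optimal to within $\varepsilon W/(4i^2)$, except with probability $\varepsilon/(4i^2)$. Scale the weights so that $W=1$.

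We use the following consequence of [14]. A concave function on a box of dimension at most $n$, with values in $[-A,A]$, can be maximized to within $\gamma$ with probability $1-\gamma$. This takes $\mathrm{poly}(n,A,1/\gamma)$ time and evaluations, each with additive error $1/\mathrm{poly}(n,A,1/\gamma)$.

By Lemma 2, this result applies to both nested optimizations in step 3, with $A=O(n)$. It remains to evaluate $\Phi(p)$ to within $O(n\eta)$ in time $\mathrm{poly}(n,1/\eta)$.

Rounding all $r_v,a_v,b_v$ up to multiples of $\eta$ preserves feasibility and costs $O(n\eta)$. For a waiting vertex $i$ and a grid value $r$, we need its largest credit

$$V_i(r)=\sup\{R_i(y)-\langle p,y\rangle:\ y\ge0,\ S_i(y)\le r\}.$$

Sort the neighbors by decreasing weight. Then $R_i$ and $S_i$ are sums of functions of the prefix sums of $y$. Cap these prefix sums at $\ln(1/\eta)$, and round each $y_j$ down to a multiple of $\eta/n$. This preserves the constraint. It loses at most $2\eta$, since both functions satisfy $\frac12-f(D)\le e^{-D}$.

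A dynamic program can now track the prefix sum and the accumulated value of $S_i$, rounding each term of the latter up to a multiple of $\eta/n$. It returns a value between $V_i(r-\eta)-2\eta$ and $V_i(r)$. Shifting each $r_i$ up by $\eta$ costs a further $O(n\eta)$.

Finally,

$$U(p;a,b)=\Big(a-\int_0^a\varphi(p,t)\,dt\Big)+\int_0^b\varphi(p,t)\,dt .$$

So the cost is a sum of one-variable functions of the grid variables $a_v$, $b_v$ and $-r_v$. Every remaining constraint bounds the difference of two such variables. Introduce one indicator for each statement "this variable is at least this grid value". The cost becomes linear in the indicators, and the constraints become implications between them. This is a minimum-weight closure problem, which is solved by one minimum cut computation [17]. ∎
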